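# The Hartle-Hawking wave function of 2d causal set quantum gravity at large $N$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large $N$ form of the Hartle-Hawking wave function of 2d causal set quantum gravity in the low temperature regime $\beta\gg \ln N/N$, for every non-locality parameter $0<\epsilon<1$. We prove that it is asymptotic in norm to a sum of three explicit $q$-series, generated by causal sets with two, three and four layers above the initial element. At fixed $\beta$ the peak at final size $N/2$ seen in simulations survives, but it shares the probability with a non-continuum peak at bounded final size. If $\beta\to0$ as $N$ grows, the peak at $N/2$ loses all its weight. In this range we find a new first order transition, at $\beta_c\sim\pi/(\epsilon^2\sqrt{120N})$, between a three-layer phase and a four-layer phase whose shape is fixed by the golden ratio.

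## 1 Introduction

The Hartle-Hawking (HH) proposal assigns an amplitude to a closed spatial geometry by summing over the spacetimes that have it as their only boundary [1]. In causal set theory (CST) spacetime is replaced by a locally finite partial order, or *causet* [2]. Glaser and Surya [3] carried the proposal over to CST by setting

$$\Psi_0(k)=A\sum_{C:\ \mathcal N_f(C)=k}e^{-\beta S(C)/\hbar},\qquad \sum_k\Psi_0(k)^2=1. \tag{1}$$

The sum runs over $N$-element causets with a single initial element and $\mathcal N_f=k$ final elements. Here $S$ is the Benincasa-Dowker action [4], which depends on a non-locality parameter $\epsilon$, and $\beta$ is an inverse temperature. In 2d CST the causets are restricted to the *2d orders* [5].

In [3] the sum was found analytically for $k\geq N-3$ and estimated by Monte Carlo methods for $N=50$. At small $\beta$ it is peaked on continuum-like causets with $k\approx4$. At larger $\beta$ a second peak takes over, at $k\approx N/2$, on layered causets that expand rapidly and are very homogeneous. These resemble the crystalline phase found by Surya [6]. Glaser, O'Connor and Surya [7] studied that phase numerically for $N\leq90$ without boundary conditions, and argued that bilayer orders dominate it at large $\beta$. To our knowledge the large $N$ behaviour of (1) has remained open (see the review [8]).

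In this work we obtain this behaviour analytically. Put $\lambda=4\epsilon^2\beta$. Our main result, Theorem 4, is a single formula for $\Psi_0$ that holds whenever $\lambda$ is bounded and $\lambda\gg\ln N/N$. It yields three regimes, in which $\phi=(1+\sqrt5)/2$ and $\lambda_c\sim\pi\sqrt{2/(15N)}$.

| Regime | Layers above the initial element | Final size |
|---|---|---|
| $\ln N/N\ll\lambda<\lambda_c$ | four | $2\ln\phi/\lambda$, Gaussian fluctuations |
| $\lambda_c<\lambda\ll1$ | three | $\ln(2/\lambda)/\lambda$, Gumbel fluctuations |
| $\lambda$ fixed | two or three | $N/2+O(1)$ or $O(1)$, with explicit probabilities |

We locate $\lambda_c$ to accuracy $o(1/N)$ and find the weights of the two phases across the transition.

The closest rigorous result is due to Adin and Roichman [9]. In the language of the Bruhat order, they showed that an $n$-element 2d order has at most $\lfloor n^2/4\rfloor$ links, and that the maximisers have two or three layers. We need the full action rather than the link number, and all thermal excitations rather than the maximisers alone. To control them we adapt the stability method of Simonovits [10] and the vertex duplication of Zykov [11] to a Peierls-type estimate. Transitions in the number of layers are known for unrestricted partial orders with a prescribed number of relations [12], where they arise from a different competition.

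Section 2 sets up 2d CST. Section 3 reduces (1) to a sum over layered orders and evaluates it. Section 4 extracts the three regimes and their geometry, and Section 5 discusses the scope of the results.

## 2 2d Causet Theory

We use the strict order $\prec$ and the interval $I(x,y)=\{z:x\prec z\prec y\}$. A relation $x\prec y$ is a *link* if $I(x,y)$ is empty. The final elements of a causet are its maximal elements.

A 2d order is given by two total orders $u$ and $v$ on one set, with $x\prec y$ iff $u_x<u_y$ and $v_x<v_y$. In (1) the initial element $e_0$ comes first in both. Removing it leaves a 2d order $P$ on $n=N-1$ elements, specified by the permutation that takes $u$-ranks to $v$-ranks. Each permutation is counted once, which is the measure used in [3]. From now on intervals and pasts exclude $e_0$.

With the normalisation of [3] the action is

$$\frac{S}{\hbar}=2\epsilon N-4\epsilon^2(H+J),\qquad H=\sum_{x\prec y\ \text{in}\ P}f(|I(x,y)|),\qquad J=\sum_{x\in P}f(|\mathrm{Past}(x)|),$$

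where $J$ collects the relations with $e_0$, and

$$f(j)=(1-\epsilon)^j-2j\epsilon(1-\epsilon)^{j-1}+\binom j2\epsilon^2(1-\epsilon)^{j-2}.$$

The action in [7, 8] is twice this one, which only rescales $\beta$. Thus $\Psi_0=Z/\|Z\|_2$, with

$$Z(k)=\sum_{P:\ \mathcal N_f=k}e^{\lambda(H+J)},\qquad \lambda=4\epsilon^2\beta .$$

We call $e^{\lambda(H+J)}$ the *weight* of $P$, and write $q=e^{-\lambda}$.

Fix $0<\epsilon<1$. The function $f$ equals $B_0-2B_1+B_2$, where $B_i$ is the probability of $i$ successes in $j$ trials of probability $\epsilon$. So $f(0)=1$, $f(j)<1$ for $j\geq1$, and $f$ decays exponentially. Hence there is a $\delta\in(0,1)$ with

$$f(j)\leq1-\delta\qquad(j\geq1).$$

The non-increasing envelope $f^*(j)=\sup_{i\geq j}f(i)\geq0$ has the same properties. We define $J^*\geq J$ by replacing $f$ with $f^*$ in $J$.

We let $N\to\infty$ with $\lambda=\lambda_N$ subject to

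$$\lambda=O(1),\qquad \lambda N/\ln N\to\infty. \tag{2}$$

Then $1-q\geq1/n$ for large $n$, and $q^{cn}$ decays faster than every power of $n$ for any fixed $c>0$. Below, $c$ denotes positive constants depending only on $\epsilon$. For sequences indexed by $k$, the notation $\psi\simeq\chi$ means $\|\psi-\chi\|_2=o(\|\chi\|_2)$.

The graph of links contains no triangle. We use two classical facts about a triangle-free graph on $m$ vertices. It has at most $m^2/4$ edges (Mantel's theorem). It is bipartite if every degree exceeds $2m/5$ (the Andrásfai-Erdős-Sós theorem [13]).

## 3 Calculating the Hartle-Hawking Wave Function

### 3.1 Crystals

Call a non-empty order with at most $n$ elements a *crystal* if every element is linked to at least $0.48n$ others.

**Lemma 1.** *A crystal has a unique partition into non-empty antichains $L_1,\dots,L_h$ such that every link goes from some $L_i$ up to $L_{i+1}$. Moreover $h\in\{2,3,4\}$. If $j\geq i+2$, every element of $L_i$ precedes every element of $L_j$, with at least $0.44n$ elements in between.*

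*Proof.* By [13] the link graph is bipartite. Its two classes $X,Y$ have between $0.48n$ and $0.52n$ elements. So each element is linked to all but at most $0.04n$ elements of the opposite class, and two elements of one class have at least $0.44n$ common neighbours. In particular the graph is connected, which gives uniqueness.

If $x\prec x'$ are in the same class, every common neighbour lies between them, since otherwise one of its two links would not be a link. Any relation that is not a link contains two successive links. Its interval therefore has at least $0.44n$ elements.

Suppose first that $X$ and $Y$ are antichains. Then there is no three-element chain, so each element is minimal or maximal. Elements with a common neighbour are of the same kind, and so $h=2$.

Otherwise we may take $x\prec x'$ in $X$. Their common neighbours form an antichain $Y_0$, and any two elements of $X$ have a common neighbour in $Y_0$. The links from one element to an antichain all point the same way. Hence $X$ splits into a part $X_-$ linked up to $Y_0$ and a part $X_+$ linked down to it. The common neighbours show that $X_\pm$ are antichains and that all of $X_-$ precedes all of $X_+$.

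Let $Y_+$ consist of the elements of $Y$ above some element of $X_+$, and $Y_-$ of those below some element of $X_-$. Let $Y_m\supseteq Y_0$ be the rest. All links of an element of $Y_+$ go down to $X_+$, so $Y_+\neq\emptyset$ forces $|X_+|\geq0.48n$. Likewise $Y_-\neq\emptyset$ forces $|X_-|\geq0.48n$. Thus at least one of $Y_\pm$ is empty, and the non-empty members of $Y_-,X_-,Y_m,X_+,Y_+$ are the required layers.

Finally, elements of $L_i$ and $L_{i+2}$ have a common neighbour, necessarily in $L_{i+1}$, so they are related. Each element of $L_4$ is linked to $L_3$, and so lies above all of $L_1$. ∎

Writing $\ell$ for the number of links, it follows that $H=\ell+o(1)$ for every crystal. The layers $L_3$ and $L_4$ contribute $o(1)$ to $J$ and to $J^*$.

### 3.2 Removing defects

Put $\gamma=(\ln n/\lambda n)^{1/2}$, which tends to zero. Call $P$ *near-extremal* if $H\geq(\frac14-\gamma)n^2$. The other orders have total weight at most

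$$n!\,e^{\lambda(n^2/4-\gamma n^2+n)}\leq e^{\lambda n^2/4-n} \tag{3}$$

for large $n$, even with $J^*$ in place of $J$. Let $Z^*$ be the sum of $e^{\lambda(H+J^*)}$ over all $n$-element crystals.

**Lemma 2.** *The near-extremal orders that are not crystals have total weight at most $q^{cn}Z^*$.*

*Proof.* Let $P$ be such an order. All error terms below are uniform in $P$.

**Step 1: $P$ has many links.** Call a relation *short* if its interval has at most $K=\sqrt n$ elements. The other relations contribute $o(1)$ to $H$ in total.

Consider the graph of short relations, with $m$ edges and degrees $d_x$. A triangle is a chain, determined by its end points and one of at most $K$ middle elements. So there are at most $Km$ triangles. An edge $xy$ lies in at least $d_x+d_y-n$ of them, whence

$$3Km\geq\sum_xd_x^2-nm\geq 4m^2/n-nm .$$

Thus $m\leq n(n+3K)/4$. Since $H\leq\delta\ell+(1-\delta)m+o(1)$, we obtain $\ell\geq(\frac14-o(1))n^2$.

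**Step 2: $P$ contains a large crystal.** In the link graph of $P$, repeatedly delete a vertex with fewer than $0.48n$ remaining neighbours. After $t\leq0.04n$ deletions, Mantel's theorem gives

$$\ell\leq0.48nt+(n-t)^2/4\leq n^2/4-0.01nt .$$

So the process stops after deleting a set $W$ of size $w=o(n)$. Since $P$ is not a crystal, $w\geq1$.

The order $G$ induced on $P\setminus W$ is a crystal with $(\frac14-o(1))n^2$ links. Its classes $X,Y$ therefore have $(\frac12+o(1))n$ elements each. Every element of $G$ is linked *in $P$* to all but at most $0.04n$ elements of the opposite class.

**Step 3: the deleted elements contribute too little.** Take $z\in W$. Let $X_z\subseteq X$ and $Y_z\subseteq Y$ be the elements having a short relation with $z$, and suppose $|X_z|\leq|Y_z|$.

A link of $P$ between $X_z$ and $Y_z$ forms a chain with $z$, and $z$ must be an end point of that chain. Counting by the other end point gives at most $Kn$ such links. On the other hand there are at least $|X_z|(|Y_z|-0.04n)$. Hence $|Y_z|\leq0.2n$ or $|X_z|\leq7K$. In both cases $|X_z|+|Y_z|\leq(\frac12+o(1))n$.

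By construction, fewer than $0.48n$ of these relations are links. The relations between $z$ and $G$ thus contribute to $H(P)$ at most

$$0.48\delta n+(1-\delta)(\tfrac12+o(1))n=(\tfrac12-0.02\delta+o(1))n .$$

Relations inside $W$ contribute at most $w^2$. A link of $G$ contributes no more to $H(P)$ than to $H(G)$. The other relations of $G$ have large intervals by Lemma 1, and contribute $o(1)$ to both. Pasts in $P$ are at least as large as in $G$. Therefore

$$H(P)\leq H(G)+(\tfrac12-0.02\delta+o(1))nw,\qquad J(P)\leq J^*(G)+w .$$

**Step 4: repair.** By averaging, the class of $G$ that does not contain $L_1$ has an element $g$ with $(\frac12-o(1))n$ links. In the permutation, replace $g$ by a decreasing run of $w+1$ entries with adjacent positions and adjacent values. This gives an $n$-element crystal $G^+$ in which $g$ has $w$ twins. Hence

$$H(G^+)\geq H(G)+(\tfrac12-o(1))nw .$$

Only elements of $L_3\cup L_4$ acquire larger pasts, so $J^*(G^+)\geq J^*(G)-o(1)$. For large $n$ it follows that

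$$H(P)+J(P)\leq H(G^+)+J^*(G^+)-0.01\delta nw .$$

Given $w$ and $G^+$, we recover $P$ from the position of the run and the coordinates of $W$. There are at most $n^{2w+1}$ possibilities. By (2), $\sum_{w\geq1}n^{2w+1}q^{0.01\delta nw}\leq q^{cn}$. ∎

### 3.3 Three $q$-series

We now define the functions that appear in the answer. Let

$$(q)_m=\prod_{i=1}^m(1-q^i),\qquad \Theta_N(q)=\sum_{m\in\mathbb Z}q^{(m-N/2)^2},\qquad p_d(j)=(j+1)(1-q^d)^2q^{dj}.$$

For each $d\geq1$, $p_d$ is a probability distribution on $j\geq0$. Set $b_4(1)=0$ and

$$b_3(d)=\Theta_N\frac{q^d}{(q)_d^2}\quad(d\geq1),\qquad b_4(d)=\Theta_{N-1}\,q^{N/2-1/4}\sum_{a\geq1}\frac{q^{a(d-1)}}{(q)_a^2(q)_d^2}\quad(d\geq2). \tag{4}$$

For $k\geq1$ define

$$\psi_2(k)=q^{(k+1-N/2)^2},\qquad \psi_h(k)=\sum_{d=1}^kb_h(d)\,p_d(k-d)\quad(h=3,4), \tag{5}$$

and put $\psi=\psi_2+\psi_3+\psi_4$.

**Lemma 3.** *Let $\lambda\to0$. Put $\xi=\lambda k-\ln(2/\lambda)$ and $k_*=2\ln\phi/\lambda$. Then, uniformly in $N$,*

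$$\psi_3(k)\simeq\sqrt{\frac\pi\lambda}\ \frac{\lambda^2}{4\pi}\ e^{\pi^2/(3\lambda)}\,\exp\left(-\xi-e^{-\xi}\right), \tag{6}$$

$$\psi_4(k)\simeq\sqrt{\frac\pi\lambda}\ \frac{\phi^{9/2}\lambda^{3/2}}{4\pi^{3/2}}\ e^{2\pi^2/(5\lambda)-\lambda N/2}\,\exp\left(-\frac{\sqrt5\,\lambda}{4\phi^2}(k-k_*)^2\right). \tag{7}$$

*Proof.* For both parities of $N$ we have $\Theta_N\sim\sqrt{\pi/\lambda}$. Define

$$R(x)=-\int_0^x\ln(1-e^{-t})\,dt=\frac{\pi^2}6-\mathrm{Li}_2(e^{-x}).$$

Comparing sum and integral gives $(q)_a^{-1}\leq e^{R(\lambda a)/\lambda}$. We also use the classical formula $(q)_\infty\sim\sqrt{2\pi/\lambda}\,e^{-\pi^2/(6\lambda)}$ [14]. Together with the trapezoidal rule for $\sum_{i>a}\ln(1-q^i)$, it gives

$$(q)_a^{-2}\sim\frac{\lambda}{2\pi}\,\frac{e^{2R(\lambda a)/\lambda}}{1-e^{-\lambda a}} \tag{8}$$

uniformly when $\lambda a$ is bounded away from zero. We first prove (6) and (7) for $b_3$ and $b_4$.

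**Three layers.** With $q^d=\frac\lambda2e^{-\xi}$,

$$(q)_\infty^2\,\frac{q^d}{(q)_d^2}=q^d\prod_{i>d}(1-q^i)^2\leq\frac\lambda2\exp\left(-\xi-\frac{\lambda}{e^\lambda-1}e^{-\xi}\right).$$

The inequality is an asymptotic equality for bounded $\xi$. Dominated convergence gives (6) for $b_3$.

**Four layers.** The exponent governing the sum in (4) is

$$F(x,y)=2R(x)+2R(y)-xy,\qquad x,y\geq0 .$$

On the axes $F<\pi^2/3$. At infinity $\limsup F\leq\pi^2/3$, because $\sup_y(2R(y)-xy)\to0$ as $x\to\infty$.

At an interior critical point, $s=e^{-x/2}$ and $t=e^{-y/2}$ satisfy $t=1-s^2$ and $s=1-t^2$. Subtracting gives $s=t$ or $s+t=1$, and the latter has no solution with $0<s<1$. So the only critical point is $x=y=2\ln\phi$. The known value $\mathrm{Li}_2(\phi^{-2})=\pi^2/15-\ln^2\phi$ [15] shows that at this point

$$F=\frac{2\pi^2}5>\frac{\pi^2}3,\qquad -\nabla^2F=\begin{pmatrix}2/\phi&1\\1&2/\phi\end{pmatrix}.$$

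It is therefore the unique global maximum, and it is non-degenerate.

The terms of the double sum with $a(d-1)\geq8/\lambda^2$ add up to at most

$$e^{(2\pi^2/3-4)/\lambda}\sum_{a,m\geq1}q^{am/2},$$

which is exponentially smaller than $e^{2\pi^2/(5\lambda)}$. There are $\lambda^{-O(1)}$ other terms, each at most $(1-q)^{-2}e^{F(\lambda a,\lambda(d-1))/\lambda}$. So only a small neighbourhood of the maximum matters.

At the maximum $q^{-a}=\phi^2$ and $1-q^a=1-q^d=1/\phi$. By (8), the summand near it is asymptotic to

$$\frac{\lambda^2\phi^4}{4\pi^2}\,e^{F(\lambda a,\lambda d)/\lambda}.$$

The Gaussian sum over $a$ gives a factor $\sqrt{\pi\phi/\lambda}$. It leaves the coefficient $2/\phi-\phi/2=\sqrt5/(2\phi^2)$ in the quadratic form for $d$. This is (7) for $b_4$.

**From $b_h$ to $\psi_h$.** The values $d<1/(2\lambda)$ carry an exponentially small fraction of either $b_h$. For the remaining values, $p_d(j)\leq(j+1)e^{-j/2}$. Across each peak $p_d$ tends to a fixed probability distribution. The widths of the peaks diverge, so a shift by a fixed $j$ changes $b_h$ by $o(\|b_h\|_2)$. Dominated convergence in $j$ gives $\psi_h\simeq b_h$. ∎

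Under (2) we obtain two lower bounds:

$$\|\psi\|_1\geq n^{-O(1)}(q)_\infty^{-2}\ \ \text{always},\qquad \|\psi\|_1\geq e^{\sqrt n/10}(q)_\infty^{-2}\ \ \text{if }\lambda\leq n^{-1/2}. \tag{9}$$

The first follows from (6), and is trivial when $\lambda$ is bounded below. The second follows from (7), since $2\pi^2/5-\pi^2/3-1/2>0.15$.

### 3.4 The sum over crystals

Put $\Lambda=e^{\lambda N^2/4}(q)_\infty^{-2}$. We call a quantity *negligible* if it is $O(n^{-M})\Lambda\|\psi\|_1$ for every fixed $M$. The bound (3) is an example.

**Theorem 4.** *Let $0<\epsilon<1$ and assume (2). Then*

$$Z(k)=(1+o(1))\,\Lambda\,\psi(k)+r(k),$$

*where the $o(1)$ is uniform in $k$ and $\sum_k|r(k)|$ is negligible. Consequently*

$$\Psi_0\simeq\frac{\psi_2+\psi_3+\psi_4}{\|\psi_2+\psi_3+\psi_4\|_2}. \tag{10}$$

*The term $\psi_h$ is the contribution of crystals with $h$ layers.*

*Proof.* **Coding.** Consider an $n$-element crystal with layer sizes $a_1,\dots,a_h$. Within a layer the $v$ order is the reverse of the $u$ order. By Lemma 1, non-consecutive layers are not interleaved in either order. So the crystal is determined by the shuffles of consecutive layers.

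For each $y\in L_{i+1}$, count the $x\in L_i$ with $u_x>u_y$. These counts form a partition $\mu^i$ with at most $a_{i+1}$ parts, each at most $a_i$, and $\mu^i$ determines the $u$ shuffle. Define $\nu^i$ from $v$ in the same way. A pair cannot be inverted in both orders, since that would give $y\prec x$. Hence

$$\ell=\sum_ia_ia_{i+1}-D,\qquad D=\sum_i\left(|\mu^i|+|\nu^i|\right). \tag{11}$$

Partitions with at most $m$ parts have generating function $1/(q)_m$, and so do partitions with parts at most $m$.

Put $\sigma=10^{-3}$. We divide the crystals into three families:

- (I) $h\leq3$ and $a_3\leq\sigma n$, with $a_3=0$ if $h=2$;
- (II) $h=4$ and $a_1\geq n^{1/4}$;
- (III) all others.

Every upper bound below also holds with $J^*$ in place of $J$.

**Family III is negligible.** By (3) we need only consider near-extremal crystals. Their classes have $(\frac12+o(1))n$ elements, and $D=o(n^2)$. We claim that $J^*\leq(\frac12-c)n$.

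Suppose $a_1\leq\delta n/10$. At least $0.48n$ elements of $L_2$ have a non-empty past, so

$$J^*\leq a_1+a_2-0.48\delta n+o(1)\leq(\tfrac12-0.38\delta+o(1))n .$$

Suppose instead that $a_1>\delta n/10$. Then $h=3$ and $a_3>\sigma n$. Since $D=o(n^2)$, only $o(n)$ elements of $L_2$ have a past smaller than $\sqrt n$. So $J^*\leq a_1+o(n)\leq(\frac12-\sigma+o(1))n$, which proves the claim.

Now sum over layer sizes and partitions, using $\ell\leq n^2/4-D$. For $h=3$ the total weight is at most $n^{O(1)}q^{cn}\Lambda(q)_\infty^{-2}$. For $h=4$ there is an extra factor $(q)_{a_1}^{-2}\leq n^{2n^{1/4}}$. Both totals are negligible by (9). For $h=4$ we use the first bound in (9) when $\lambda>n^{-1/2}$, since then $q^{cn}\leq e^{-c\sqrt n}$, and the second bound otherwise.

The same estimate shows that the terms of $\Lambda\psi_4$ with $a<n^{1/4}$ are negligible.

**Weights in family I.** Every element outside $L_1$ has a past of size at least $0.44n$. So $J=a_1+o(1)$, and (11) gives

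$$H+J=\frac{N^2}4-\left(a_2+1-\frac N2\right)^2-a_3-D+o(1). \tag{12}$$

**Weights in family II.** Write $a=a_1$. The non-zero parts of $\mu^1$ belong to an initial segment of $L_2$ in the $u$ order. This segment is unrelated to the last element of $L_1$, so it has at most $0.04n$ elements. The non-zero parts of $\nu^1$ belong to a similar segment at the other end of $L_2$, and the two segments are disjoint.

Since $nf(a)=o(1)$, we get $J=a+V+o(1)$, where $V$ is the sum of $f(a-j)$ over the non-zero parts $j$ of $\mu^1$ and $\nu^1$. Hence

$$H+J=\frac{n^2}4-\left(a+a_3-\frac n2\right)^2-a(a_4-1)-D+V+o(1). \tag{13}$$

The term $V$ averages out. Give $\mu^1,\nu^1$ the weight $q^{|\mu^1|+|\nu^1|}$ over all partitions with parts at most $a$. Then for $\theta=1,2$,

$$\langle e^{\theta\lambda V}\rangle=\prod_{j=1}^a\left(\frac{1-q^j}{1-q^{\,j-\theta f(a-j)}}\right)^2=1+O(1/a). \tag{14}$$

Indeed, for large $a$ we have $j-\theta f(a-j)\geq j/2$ for all $1\leq j\leq a$. The derivative of $\ln(1-q^t)$ lies between $0$ and $1/t$. So the logarithm of the product is $O\big(\sum_j|f(a-j)|/j\big)=O(1/a)$.

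Note that $e^{\lambda n^2/4}=e^{\lambda N^2/4}q^{N/2-1/4}$. By (13) and (14), the crystals of family II with $a_4=1$ have total weight at most $n^{O(1)}q^{N/2}\Lambda(q)_\infty^{-2}$. This is negligible, and we discard them.

**Free sums.** We now sum the weights (12) and (13), without their $o(1)$ terms, over a larger set of formal data.

- The size $a_2$ in (12), or $a+a_3$ in (13), runs over $\mathbb Z$.
- For $h=3$, the size $d=a_3$ runs over $d\geq1$. For $h=4$, we take $d=a_4\geq2$ and $a\geq n^{1/4}$.
- For $h\geq3$, the top partitions $\mu=\mu^{h-1}$ and $\nu=\nu^{h-1}$ have at most $d$ parts.
- For $h=4$, the partitions $\mu^1,\nu^1$ have parts at most $a$.
- The remaining pair of partitions is unrestricted, and supplies the factor $(q)_\infty^{-2}$ in $\Lambda$.

Assign to these data the value $k=a_2$ if $h=2$, and $k=d+\mu_d+\nu_d$ if $h\geq3$. Here $\mu_d$ is the $d$th largest part, possibly zero. The partitions with $\mu_d=s$ have generating function $q^{ds}/(q)_{d-1}$. So the pairs with $\mu_d+\nu_d=j$ have generating function $p_d(j)/(q)_d^2$.

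At given $k\geq1$ the free sums are therefore $\Lambda\psi_2(k)$, $\Lambda\psi_3(k)$ and, by (14), $(1+o(1))\Lambda\psi_4(k)$ without its terms $a<n^{1/4}$.

Call the data *regular* if three conditions hold:

- the quantity squared in (12) or (13) has modulus at most $\sigma n$;
- $a$ and $d$, where they occur, are at most $\sigma n$;
- every Young diagram fits in a square of side $\sigma n$.

**Regular data are crystals with $\mathcal N_f=k$.** For regular data every inner layer has more than $0.49n$ elements, and so does at least one of any two consecutive layers. Each shuffle involves at most $\sigma n$ elements at the end of a layer. The shuffles at the two ends of an inner layer thus do not meet, and they combine into total orders $u$ and $v$.

The $u$ and $v$ shuffles of one interface use opposite ends of a large layer, so no pair is inverted in both. A middle element of an inner layer lies between all of the preceding layer and all of the following one. The links are therefore exactly the relations between consecutive layers. Every element is linked to all but $2\sigma n$ elements of a neighbouring large layer. So we have a crystal with the given code.

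For $h=2$ its final elements are those of $L_2$. For $h\geq3$, an element of $L_{h-1}$ takes part in at most one of the two top shuffles. It is final exactly when it follows all of $L_h$ in that shuffle. Lower layers contain no final elements, so $\mathcal N_f=d+\mu_d+\nu_d$.

**Irregular data are negligible.** For the first condition this is a Gaussian tail, of relative size $n^{O(1)}q^{\sigma^2n^2}$.

For the second condition with $h=3$, we use $\sum_{d>\sigma n}q^d(q)_d^{-2}\leq nq^{\sigma n}(q)_\infty^{-2}$. With $h=4$, the summand in (4) is at most

$$(q)_\infty^{-2}\,n^2(n^2q^a)^{d-1},\qquad\text{and also at most}\qquad (q)_\infty^{-2}\,(n^2q^{d-1})^a .$$

The first bound handles $a>\sigma n$ and the second handles $d>\sigma n$. In each case we conclude by (9).

For the third condition, note that deleting the first row or the first column of a diagram preserves each of our classes of partitions. A row or column longer than $\sigma n$ therefore has probability at most $2q^{\sigma n}/(1-q)$. The Cauchy-Schwarz inequality and (14) with $\theta=2$ show that the factor $e^{\lambda V}$ does not spoil this.

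**Conclusion.** The coding is injective, so the crystals of families I and II that have irregular codes are negligible as well. This proves the stated formula for the sum over crystals. The same bounds with $J^*$ give $Z^*=O(\Lambda\|\psi\|_1)$. By Lemma 2 and (3), all remaining orders are negligible.

Finally, $Z(k)=0$ for $k>n$, so the part of $\Lambda\psi$ beyond $n$ is negligible. Hence $\|\psi\|_1\leq2\sqrt n\,\|\psi\|_2$, and $\|r\|_2\leq\|r\|_1=o(\Lambda\|\psi\|_2)$. This gives (10). ∎

## 4 Results

The parameters $\beta$ and $\epsilon$ enter (10) only through $\lambda=4\epsilon^2\beta$. We begin with the setting of [3], in which both are held fixed. Then $\|\psi_4\|_2=O(q^{N/2})$, while $\psi_2$ and $\psi_3$ move apart as $N$ grows. Theorem 4 gives the following.

**Corollary 5.** *For fixed $\beta>0$ and $0<\epsilon<1$,*

$$\Psi_0(k)\simeq A_N\left[q^{(k+1-N/2)^2}+\Theta_N(q)\,g_k\right],\qquad g_k=\sum_{d=1}^k\frac{(k-d+1)\,q^{d(k-d+1)}}{(q)_{d-1}^2},$$

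*where $A_N$ normalises the bracket. Along even or odd $N$, the probability of the peak at $N/2$ converges to*

$$\mathcal P=\left(1+\frac{\Theta_N(q)^2}{\Theta_N(q^2)}\sum_{k\geq1}g_k^2\right)^{-1}\in(0,1).$$

The peak at $N/2$ thus persists at large $N$. It is a discrete Gaussian of bounded width, centred on $N/2-1$. Since $1-\mathcal P=O(q^2)$, it takes all the probability as $\beta\to\infty$, but it does not do so at any finite $\beta$.

The competing peak can be much the larger. For $\epsilon=0.12$ and $\beta=7.6$ we have $q\approx0.645$, so $g_4\geq q^4/(q)_3^2>7.5$. Also $\Theta_N(q)>2$ and $\Theta_N(q^2)\leq\Theta_N(q)$. Hence $\mathcal P<0.01$.

At $N=50$ the peak at small $k$ consists of continuum-like orders [3]. The small-$k$ peak of Corollary 5 is a different object, made of three-layer crystals. Equation (12) explains why these are not suppressed. Moving an element from the first layer to the third preserves its links to the middle layer, as in [9], and loses only its link to $e_0$.

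Next let $\lambda\to0$. By (6), $\|\psi_2\|_2=o(\|\psi_3\|_2)$, so the peak at $N/2$ disappears. The peaks (6) and (7) are asymptotically disjoint. Integrating their squares, with $\int e^{-2\xi-2e^{-\xi}}d\xi=\frac14$, gives

$$\frac{\|\psi_4\|_2^2}{\|\psi_3\|_2^2}\sim\frac{\kappa}{\sqrt\lambda}\exp\left(\frac{2\pi^2}{15\lambda}-\lambda N\right),\qquad \kappa=4\phi^{10}\left(\frac{2}{\sqrt5\,\pi}\right)^{1/2}. \tag{15}$$

The right side decreases with $\lambda$. Its exponent vanishes at $\lambda_0=\pi\sqrt{2/(15N)}$, where it has slope $-2N$ and second derivative $O(N^{3/2})$. Define

$$\lambda_c=\lambda_0+\frac1{2N}\ln\frac{\kappa}{\sqrt{\lambda_0}} .$$

At $\lambda=\lambda_c+t/N$ the ratio (15) tends to $e^{-2t}$. This proves our second result.

**Corollary 6.** *Assume (2), $\lambda\to0$ and $N(\lambda-\lambda_c)\to t\in[-\infty,\infty]$. Then the distribution $\Psi_0(k)^2$ is asymptotically a mixture of two phases.*

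1. *The four-layer phase has probability $1/(1+e^{2t})$. In it, $\mathcal N_f$ is Gaussian with mean $2\ln\phi/\lambda$ and variance $\phi^2/(\sqrt5\,\lambda)$.*
2. *The three-layer phase has the remaining probability. In it, $\xi=\lambda\mathcal N_f-\ln(2/\lambda)$ has density $4\exp(-2\xi-2e^{-\xi})$.*

*In terms of $\beta$, the transition lies at*

$$\beta_c=\frac{\pi}{\epsilon^2\sqrt{120N}}+\frac{\ln N}{32\,\epsilon^2N}+O\left(\frac1N\right).$$

The proof of Theorem 4 also gives the geometry of the causets in each peak. To leading order their layer sizes, starting from $e_0$, are

$$\left(1,\ \tfrac N2,\ \tfrac N2\right),\qquad \left(1,\ \tfrac N2,\ \tfrac N2,\ d\right),\qquad \left(1,\ k_*,\ \tfrac N2,\ \tfrac N2,\ k_*\right).$$

In the middle case $d=O(1)$ at fixed $\lambda$, and $d\sim\ln(2/\lambda)/\lambda$ as $\lambda\to0$. At $\lambda_c$ the first layer jumps from order $\sqrt N$ to $N/2$, and the two shapes coexist in a window of width $1/N$. It is in this sense that the transition is of first order.

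The rapid expansion reported in [3] is common to all three shapes, since a size $N/2$ is reached within two steps. So is the homogeneity of the top layer. Its elements share a past containing all but $\mu_1+\nu_1$ of the elements of the lower layers, where $\mu_1,\nu_1$ are the largest parts of the two top partitions. At fixed $\beta$ this number is bounded in probability. However, only the two-layer universe ends at its largest size. The other two contract again before reaching the final boundary.

## 5 Discussion

The new transition comes from a competition between the initial condition and thermal fluctuations. A large first layer gains $\lambda N/2$ in the logarithm of the weight, through its links to $e_0$. A fourth layer forfeits this gain. In exchange it provides another interface, whose missing links form two more Young diagrams, for a net gain of $\pi^2/(15\lambda)$. The two gains balance at $\lambda_0$.

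The special functions have familiar origins. The Gumbel profile is the one found by Erdős and Lehner for the number of parts of a random partition [16]. The golden ratio enters through the same dilogarithm saddle point that governs the Rogers-Ramanujan series [15].

The theorem has three limitations. First, it does not cover $\beta=O(\ln N/N)$, which includes the continuum phase and the transition out of it studied in [6, 7]. Second, it excludes $\epsilon=1$. There $f(2)=f(0)$, so links are no longer the only relations of maximal weight, and Lemma 2 does not apply. Third, we have not estimated how large $N$ must be for (10) to be accurate, and we do not claim that it describes $N=50$.

The balance at $\lambda_c$ is decided by terms of order $N$ in the action. A discrete boundary term can be of the same order, and so could shift the transition. For the action used in [3], Theorem 4 shows that a final universe of size $N/2$ is the overwhelmingly likely outcome only in the zero temperature limit.
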